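\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\sgn}{sgn}

\title{Graph configuration spaces and colorings by simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a commutative ring $R$, a simplicial complex $M$ and a graph $G$ on
$n$ vertices, a theorem of Baranovsky and Sazdanovi\'c gives a spectral
sequence from the graph cohomology complex of $H^*(M;R)$ to the cohomology
of $M^n$ relative to the diagonals prescribed by $G$. We prove it by reading
the simplices of $M^n$ as colorings of $G$. The proof needs no
Mayer--Vietoris theorem, no sheaves and no computation of the first
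differential. We show that a finiteness condition implicit in the theorem
cannot be dropped. Separately, we give a direct proof of the formula for the
higher differentials in terms of $A_\infty$ products.
\end{abstract}

\section{Introduction}

Fix a commutative ring $R$ and a finite graph $G$ with vertices
$1,\ldots,n$ and edge set $E$. Cohomology and tensor products are taken over
$R$, and the Koszul sign rule is in force. Let $\Lambda$ be the exterior
algebra on generators $e_\alpha$, $\alpha\in E$, of degree one. An ordering
of $E$ gives it a basis of monomials $e_s$, $s\subset E$.

Given a graded commutative algebra $A$ and $a\in A$, write
$a[i]\in A^{\otimes n}$ for the tensor with $a$ in place $i$ and $1$
elsewhere. The \textit{graph cohomology complex}, see \cite{BG}, \cite{HR}
and \cite{BS}, is the algebra
$$
C_A(G)=(\Lambda\otimes A^{\otimes n})\big/
\big(e_\alpha(a[i]-a[j]) : a\in A,\ \alpha \text{ joins } i \text{ and } j\big),
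$$
whose differential $\delta$ is left multiplication by
$e=\sum_{\alpha\in E}e_\alpha$. Let $l(s)$ count the components of the
spanning subgraph with edge set $s$. In the coefficient of $e_s$ the
relations identify the copies of $A$ within each component, so
$$
C_A(G)=\bigoplus_{s\subset E}e_s\cdot A^{\otimes l(s)},
$$
where the factor belonging to a component may be placed at any of its
vertices. We give $e_s\cdot a$ the bidegree $(|s|,\deg a)$.

\bigskip
\noindent
On the topological side we start from a simplicial complex $M$ and the
projections $\pi_i:M^n\to M$. An edge $\alpha$ joining $i$ and $j$
determines the diagonal $Z_\alpha=\{\pi_i=\pi_j\}$. The union of these
diagonals is denoted by $Z_G$, and its complement $M^G$ is the
\textit{graph configuration space}.

\begin{theorem}[Baranovsky--Sazdanovi\'c]\label{main}
Let $A=H^*(M)$ be projective and finitely generated in each degree or, more
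generally, let the cross product $A^{\otimes l}\to H^*(M^l)$ be bijective
for all $l\le n$. Then $(C_A(G),\delta)$ is the $E_1$ page of a first
quadrant spectral sequence with abutment $H^*(M^n,Z_G)$.
\end{theorem}

\begin{remark}
This is Theorem 1 of \cite{BS}, where in addition $G$ is simple and $R$ is
Noetherian of finite Ext dimension. Finite generation is then automatic for
a finite complex $M$. It is not written in \cite{BS}, but the proof there
uses bijectivity of the cross products, and Example \ref{infinite} shows
that projectivity alone does not suffice for infinite $M$. For a closed
$R$-oriented $m$-manifold, Lefschetz duality turns the abutment into
$H_{mn-*}(M^G)$, the groups studied in \cite{EH}.
\end{remark}

\begin{remark}
The spectral sequence and its bicomplex are not new: for complete graphs
they are due to Bendersky and Gitler \cite{BG}. What we simplify is the
identification of the abutment and of the first page. In \cite{BS} the
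abutment is quoted from the Mayer--Vietoris construction for a closed cover
in \cite{BG}, and the first differential is computed by cases. Aslam,
Erickson and Sazdanovi\'c \cite[Theorem 4.10]{AES} treat manifolds and
hypergraphs by resolving a sheaf on $M^n$ and then comparing sheaf
cohomology with singular cohomology. See also \cite{P} for a more general
sheaf-theoretic model, built on the partition lattice.

Below, the abutment comes from one identity in an exterior algebra. It is
the counterpart for simplices of the exactness on stalks in \cite{AES}, and
it lifts Whitney's inclusion--exclusion count of proper colorings \cite{W}.
The first differential is never computed, since it is part of the
$\Lambda$-module structure.
\end{remark}

\noindent
Theorem \ref{main} is proved in Section 2.1, and its hypothesis is discussed
in Section 2.2. Section 3 is not needed for the theorem. There we reprove
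the formula of \cite{BS} for the higher differentials (Proposition
\ref{higher}), without quoting the perturbation lemma or the transfer
theorem of \cite{CG}.

\section{The spectral sequence}

\subsection{Proof of Theorem \ref{main}}

Order the vertices of $M$ and regard it as a simplicial set, with $M_q$ its
set of $q$-simplices, degenerate ones included. Geometric realization
preserves finite products, and the cohomology of a pair of simplicial sets
$(Y,Z)$ is computed by the complex $C^*(Y,Z)$ of functions $Y_q\to R$
vanishing on $Z_q$, see \cite[\S\S14, 16]{May}. (Products carry the
compactly generated topology, which does not affect singular cohomology.)
So we may work with simplicial sets.

A $q$-simplex of $M^n$ is a coloring $c:\{1,\ldots,n\}\to M_q$ of the
vertices of $G$. Let $E_c$ be the set of edges whose two ends have the same
color. Then $c$ lies in $Z_G$ exactly when $E_c\ne\emptyset$. The colorings
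with $s\subset E_c$ are those constant on the components of $s$, and they
form a simplicial subset $Z_s\cong M^{l(s)}$.

Since $Z_s$ shrinks as $s$ grows, $\bigoplus_s e_s\otimes C^*(M^n,Z_s)$ is a
DG ideal in the DG algebra $\Lambda\otimes C^*(M^n)$. Denote the quotient by
$K$. Its differential $d$ anticommutes with multiplication $\delta$ by the
odd element $e$, and $e^2=0$, so $K$ is a first quadrant bicomplex. An
element of $K$ of cochain degree $q$ is a function on the pairs $(s,c)$ with
$s\subset E_c$. Grouping these pairs by $c$ or by $s$ gives
\begin{equation}\label{two}
\prod_c\Lambda_c\;=\;K^{*,q}\;=\;\bigoplus_s e_s\cdot C^q(Z_s),
\qquad \Lambda_c=\Lambda/(e_\alpha:\alpha\notin E_c).
\end{equation}
We read the two spectral sequences of $K$ from the two sides of (\ref{two}).

\medskip
\noindent
\textit{Taking $\delta$ first.} If $E_c$ is empty then $\Lambda_c=R$. If
$\alpha\in E_c$, the odd derivation $\iota=\partial/\partial e_\alpha$ of
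$\Lambda_c$ satisfies
$$
\iota(ex)+e\,\iota(x)=x,
$$
so $\Lambda_c$ is acyclic. Thus $H(K,\delta)$ is the single column
$C^*(M^n,Z_G)\subset K^{0,*}$, and the total cohomology of $K$ is
$H^*(M^n,Z_G)$.

\medskip
\noindent
\textit{Taking $d$ first.} The other spectral sequence therefore converges
to $H^*(M^n,Z_G)$. Its first page is $E_1=\bigoplus_s e_s\cdot H^*(Z_s)$,
with differential given by multiplication by $e$. The map of
$\Lambda$-algebras
$$
\Lambda\otimes A^{\otimes n}\to\Lambda\otimes H^*(M^n)\to E_1,
\qquad a[i]\mapsto\pi_i^*a,
$$
kills $e_\alpha(a[i]-a[j])$, because $\pi_i=\pi_j$ on $Z_\alpha$. The
induced map $C_A(G)\to E_1$ is bijective, since on the coefficient of $e_s$
it is the cross product $A^{\otimes l(s)}\to H^*(M^{l(s)})$. Being
$\Lambda$-linear, it commutes with multiplication by $e$. \hfill$\square$

\begin{remark}
The proof allows loops and multiple edges. It also applies unchanged to
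hypergraphs, if $Z_\alpha$ and the relations of $C_A(G)$ are defined using
all pairs $i,j\in\alpha$. A homotopy equivalence in $M$ induces one of the
pairs $(M^n,Z_G)$, so $M$ need only have the homotopy type of a simplicial
complex. This covers all compact topological manifolds.
\end{remark}

\subsection{The K\"unneth formula and finiteness}

The first hypothesis of Theorem \ref{main} implies the second by the
K\"unneth formula. As it is often stated only for free modules, we recall
the proof.

\begin{lemma}
If every $A^q=H^q(M)$ is finitely generated and projective, the cross
product $H^*(Y)\otimes A\to H^*(Y\times M)$ is bijective for all $Y$.
\end{lemma}

\begin{proof}
By projectivity we can choose representing cocycles linearly, which gives a
quasi-isomorphism $A\to C^*(M)$. The chains $C_*(Y)$ are free and bounded
below, so
$$
C^*(Y)\otimes A=\mathrm{Hom}(C_*(Y),A)\to\mathrm{Hom}(C_*(Y),C^*(M))
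$$
is a quasi-isomorphism too; the equality uses the hypothesis on the $A^q$.
The source has cohomology $H^*(Y)\otimes A$ by flatness, and the target has
cohomology $H^*(Y\times M)$ by the Eilenberg--Zilber theorem.
\end{proof}

\begin{example}\label{infinite}
Let $R=\mathbb Q$, so that $A$ is always projective, and let $G$ be a
triangle, with generators $e_{ij}=e_{ji}$. Suppose that $A$ lives in degrees
$0,2,4$ and $A^0=\mathbb Q$. In total degree $9$ the complex $C_A(G)$ has
only the bidegree $(1,8)$, and it vanishes in bidegrees $(2,8)$ and $(3,7)$.
A spectral sequence as in Theorem \ref{main} thus forces $H^9(M^3,Z_G)$ to
be
$$
W=\mathrm{coker}\Big(\delta:(A^{\otimes3})^8\to
\bigoplus_\alpha e_\alpha\cdot A^4\otimes A^4\Big).
$$
(In \cite{FT} such cokernels are identified with K\"ahler differentials.)
With $\{i,j,k\}=\{1,2,3\}$, $x,y\in A^2$ and $u,v\in A^4$, the image of
$\delta$ is spanned by
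\begin{align*}
\delta(x[i]\,y[j]\,v[k])&=e_{ij}\,(xy)[i]\,v[k],\\
\delta(u[i]\,v[k])&=e_{ij}\,u[i]\,v[k]+e_{kj}\,v[k]\,u[i].
\end{align*}
Put $Q=A^4/(A^2\cdot A^2)$. We see that $W=0$ if $Q=0$, and that in general
$e_{ij}\,u[i]\,v[k]\mapsto u\wedge v$ maps $W$ onto $\bigwedge^2Q$.

Let $M_N\subset(S^2)^N$ be the polyhedron of points with at most two
coordinates away from the base point, and let $M=\bigcup_NM_N$. For $M_N$ we
have $Q=0$, so $H_9(M_N^3,Z_G)=0$ by Theorem \ref{main}. Homology commutes
with this union, hence $H^9(M^3,Z_G)=0$.

For $M$ itself, $A^2$ consists of all sequences $(x_a)$, and $A^4$ of all
arrays indexed by pairs $\{a,b\}$ with $a\ne b$, the product being
$(xy)_{ab}=x_ay_b+x_by_a$. A sum of products has finite rank on the block
where $a$ is even and $b$ is odd, so $\dim Q=\infty$ and $W\neq0$. No
spectral sequence as in Theorem \ref{main} exists for this $M$.
\end{example}

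\section{Higher differentials and $A_\infty$ products}

\subsection{The formula}

Let $\mathcal A$ be a graded commutative DG algebra with cohomology $A$.
Filtering $(C_{\mathcal A}(G),d+\delta)$ by $|s|$ gives a spectral sequence.
It agrees with that of Theorem \ref{main} when $R$ is a field of
characteristic zero and $\mathcal A=A_{PL}(M)$ is the algebra of polynomial
forms. Indeed, pullback and integration give $\Lambda$-linear maps
$$
C_{\mathcal A}(G)\to\bigoplus_s e_s\cdot A_{PL}(Z_s)\to K,
$$
which are quasi-isomorphisms for $d$ by the K\"unneth formula and the
polynomial de Rham theorem, see \cite[\S10]{FHT}.

From now on $R$ and $\mathcal A$ are arbitrary. As in \cite{BS}, we assume
given a \textit{reduction}: chain maps $f:\mathcal A\to A$ and
$g:A\to\mathcal A$ inducing the identity on cohomology, and a homotopy $h$,
with
$$
fg=1,\qquad 1-gf=dh+hd,\qquad fh=hg=hh=0.
$$
One always exists over a field. We extend these maps to
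$\Lambda\otimes\mathcal A$, so that $h$ anticommutes with each $e_\alpha$.
For multilinear maps $\phi,\psi$ with values in $\Lambda\otimes\mathcal A$
and disjoint sets of arguments, $\phi\cdot\psi$ denotes $\phi\otimes\psi$
followed by multiplication. Thus
$\phi\cdot\psi=(-1)^{\deg\phi\deg\psi}\psi\cdot\phi$. The $A_\infty$
products $m_k:A^{\otimes k}\to A$, $k\geq2$, are given by Merkulov's
recursion \cite{Me}, starting from $g_1=g$:
\begin{equation}\label{merk}
\lambda_k=\sum_{p=1}^{k-1}(-1)^{p-1}g_p\cdot g_{k-p},\qquad
g_k=-h\lambda_k,\qquad m_k=f\lambda_k.
\end{equation}
Note that $\deg g_k=1-k$. If $w=(w_1,\ldots,w_k)$ is an ordering of a set
$V$, we write $\lambda_w,g_w,m_w$ for these maps applied to the factors of
$A^{\otimes V}$ in the order $w$.

For a forest $F$ with arbitrarily oriented edges, let $\Sigma(F)$ be the set
of orderings of its vertices in which the tail of each edge precedes its
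head. For a tree $T$ with edges in $E$ and any ordering $w$ of its $k$
vertices, define $e_w=\pm\prod_{\alpha\in T}e_\alpha$ as follows. Take
exterior generators $\theta_x$ over $\mathbb Z$, one for each vertex,
substitute $\theta_y-\theta_x$ for the generator of each edge $x\to y$, and
require that
\begin{equation}\label{sign}
e_w\,\theta_x\mapsto\theta_{w_k}\cdots\theta_{w_1}.
\end{equation}
As $T$ is a tree, this determines the sign, independently of the vertex $x$.
Permuting $w$ multiplies $e_w$ by the sign of the permutation.

Finally, let $G/s$ be the graph with edge set $E\setminus s$ whose vertices
are the components of $s$.

\begin{prop}\label{higher}
From $E_1$ on, the spectral sequence of $C_{\mathcal A}(G)$ is that of the
filtered complex $(C_A(G),\delta+d_2+d_3+\cdots)$, where
$$
d_i(e_s\cdot a)=(-1)^{|s|}\sum_T\sum_{w\in\Sigma(T)}
e_se_w\cdot(m_w\otimes1)(a).
$$
Here $T$ runs over the trees with $i$ edges in $G/s$, and $m_w$ acts on the
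factors of $a$ at the vertices of $T$.
\end{prop}

\noindent
Up to the overall sign attached to each tree, this is the formula of
\cite[Section 4.1]{BS}, which answered a conjecture of \cite{BG}. See
\cite{FT} for the case of triple products.

\begin{corr}
If $m_k=0$ for all $k\ge3$, then $E_2=E_\infty$.
\end{corr}

\subsection{Operations attached to trees}

For a tree $T$ define maps $A^{\otimes V(T)}\to\Lambda\otimes\mathcal A$ by
$\gamma_T=g$ if $T$ is a single vertex, and otherwise by
$$
\beta_T=\sum_{\alpha\in T}e_\alpha\,\gamma_{T'}\cdot\gamma_{T''},\qquad
\gamma_T=-h\beta_T,
$$
where $T'$ and $T''$ are the components of $T\setminus\alpha$ containing the
tail and the head of $\alpha$. The total degree of $\gamma_T$ is $0$ and
that of $\beta_T$ is $1$.

\begin{lemma}\label{trees}
If $T$ has an edge, then $\beta_T=\sum_{w\in\Sigma(T)}e_w\lambda_w$.
\end{lemma}

\begin{proof}
Fix a reference order on the vertices. For an oriented forest $F$ put
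$g(F)=\sum_{w\in\Sigma(F)}\sgn(w)g_w$. If $F$ has at least two vertices,
define $\lambda(F)$ in the same way, so that $g(F)=-h\lambda(F)$. By
(\ref{merk}),
\begin{equation}\label{cut}
\lambda(F)=\sum_{(I,J)}(-1)^{|I|-1}\sgn(I,J)\;g(F|_I)\cdot g(F|_J).
\end{equation}
The sum is over the splittings of the vertices into nonempty sets $I,J$ with
no edge directed from $J$ to $I$, and $\sgn(I,J)$ is the sign of the
permutation listing $I$ before $J$. Write $p=|I|$ and $q=|J|$.

First, $\lambda(F)$ and $g(F)$ vanish when $F$ is disconnected. Indeed, by
induction a term of (\ref{cut}) can be nonzero only if $F|_I$ and $F|_J$ are
connected, and then they are the two components of $F$. The terms $(I,J)$
and $(J,I)$ cancel, as they differ by the factor
$(-1)^{(p-q)+pq+(p-1)(q-1)}=-1$. (This is a form of the vanishing on
shuffles in \cite{CG}.)

For $F=T$ it follows that only the splittings into two subtrees contribute,
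and there is one for each edge $\alpha$. Hence
$$
\sum_{w\in\Sigma(T)}e_w\lambda_w=\sum_{\alpha\in T}\
\sum_{u\in\Sigma(T'),\,v\in\Sigma(T'')}(-1)^{p-1}e_{uv}\,g_u\cdot g_v.
$$
Taking for $x$ in (\ref{sign}) the tail of $\alpha$ shows that
$e_{uv}=e_ve_\alpha e_u$. By induction on the size of the tree,
$\gamma_{T'}=(-1)^{p-1}\sum_ue_ug_u$ and
$\gamma_{T''}=(-1)^{q-1}\sum_ve_vg_v$. Since $e_ug_u$ is even and $e_v$ has
degree $q-1$, the inner sum equals
$e_\alpha\,\gamma_{T'}\cdot\gamma_{T''}$.
\end{proof}

\subsection{Proof of Proposition \ref{higher}}

Order the components of each $s$ by their least vertices. Let $f$ and $g$
act on every tensor factor, and let $H$ act on
$e_s\cdot\mathcal A^{\otimes l}$ by
$\sum_j(gf)^{\otimes(j-1)}\otimes h\otimes1^{\otimes(l-j)}$. Then $fg=1$,
$fH=0$, and a telescoping sum gives $1-gf=dH+Hd$. Define
$\gamma:C_A(G)\to C_{\mathcal A}(G)$ by
$$
\gamma(e_s\cdot a)=e_s\sum_F\gamma_F(a),\qquad
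\gamma_F=\bigotimes_U\gamma_U.
$$
Here $F$ runs over the forests in $G/s$ containing all its vertices, and $U$
over the components of $F$. The forest without edges contributes $g$.

Omitting the common factor $(-1)^{|s|}e_s$, the map $\delta\gamma$ is the
sum of the terms $e_\alpha\gamma_F$ with $\alpha\notin s\cup F$. Note that
$h\gamma_U=0$ for every $U$, and that $f\gamma_U=0$ unless $U$ is a vertex.
So a term in which $\alpha$ closes a cycle is killed by $H$. It is also
killed by $f$, unless $F$ has no edges and $\alpha$ is a loop of $G/s$. We
group the remaining terms by the enlarged forest, again called $F$, and its
component $T$ containing $\alpha$. This gives one term
\begin{equation}\label{term}
\beta_T\otimes\bigotimes_{U\ne T}\gamma_U
\end{equation}
for each forest $F$ and each component $T$ of $F$ having an edge.

When $H$ is applied to (\ref{term}), the map $h$ must fall on $\beta_T$, and
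the factors before it receive $gf$. The result is $-\gamma_F$ if $T$ is the
first component of $F$ having an edge, and zero otherwise. Therefore
\begin{equation}\label{fix}
(1+H\delta)\gamma=g.
\end{equation}
When $f$ is applied to (\ref{term}), the result is $f\beta_T\otimes1$ if $T$
is the only component having an edge, and zero otherwise. The loops and the
trees with one edge together give the differential $\delta$ of $C_A(G)$, so
by Lemma \ref{trees}
$$
D:=f\delta\gamma=\delta+d_2+d_3+\cdots.
$$

We finish with the computation that underlies the perturbation lemma, cf.\
\cite{GLS}. From (\ref{fix}), $dg=0$ and $d\delta=-\delta(d+\delta)$ we get
$$
(d+\delta)\gamma=(1-dH)\delta\gamma=(gf+Hd)\delta\gamma
=gD-H\delta(d+\delta)\gamma.
$$
Thus $(1+H\delta)(d+\delta)\gamma=gD=(1+H\delta)\gamma D$. The operator
$H\delta$ raises $|s|$, so $1+H\delta$ is invertible and
$(d+\delta)\gamma=\gamma D$. Since $f\gamma=1$, this also gives $D^2=0$.
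Hence $\gamma$ is a map of filtered complexes. On the associated graded
complexes it is the quasi-isomorphism $g$, so it induces an isomorphism on
$E_1$ and on all later pages. \hfill$\square$

\end{document}
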